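\documentclass[11pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{conv*}{Convention}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\X}{\mathfrak X}
\newcommand{\lin}{\mathfrak l}
\newcommand{\sO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vdim}{\operatorname{vdim}}
\newcommand{\Fr}{\mathrm{Fr}}

\title[A sharp QLHT in all genera]{A sharp quantum Lefschetz hyperplane theorem in all genera}
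\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gromov--Witten invariants of a smooth hypersurface $D\subset X$ are recovered from those of $X$ and from the invariants of $D$ whose degree plus total power of $\psi$ is at most $2g-2$. The constant $2g-2$ is shown to be optimal for every large $g$. In particular, the Gromov--Witten theory of $X$, together with its Chern classes and the class of $D$, does not determine the Gromov--Witten theory of a very ample hypersurface $D$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Given a smooth hypersurface $D$ in a smooth complex projective variety $X$, one would like to read off the Gromov--Witten invariants of $D$ from those of $X$. For ample $D$ and genus $0$ this is possible, by the quantum Lefschetz hyperplane theorem \cite{Gi1,Kim,Lee,CG}. The genus $0$ formula breaks down in higher genus; see \cite[Section~2]{CGI}. Much of the later work concerns the quintic threefold \cite{Zi,CGL,GJR,LR}, or complete intersections in projective space, whose invariants can be computed by degeneration \cite{MP,ABPZ}.

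For a general pair, the basic result is due to Fan and Lee \cite{FL1}. If $D$ is ample, its invariants are determined by those of $X$ together with the invariants of $D$ whose genus $g$ and curve class $\ell$ satisfy
\begin{equation}\label{e:FL}
(\ell,D)\le 2g-2 .
\end{equation}
Their appendix with Schulte-Geers gives evidence that their method cannot lower this bound, and the other master spaces tried in \cite{FL2} lead to it again. The same range appears in the logarithmic gauged linear sigma model \cite{GJR}. In that framework Chen, Janda and Ruan \cite{CJR} construct ``effective invariants'', finite in number for each genus, and announce a formula in which they correct the quantum Lefschetz principle for complete intersections.

These works leave open whether the invariants in the range \eqref{e:FL} contain information that $X$ really lacks. The familiar examples do not decide this. For instance, a curve $D$ in a K3 surface has nonzero invariants of positive degree while the surface has none, but they can all be computed from the number $D^2$.

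In this paper we shrink the set of initial invariants, and we prove that the degree bound can be neither removed nor lowered.

\subsection{Sharp form of the quantum Lefschetz hyperplane theorem}

\begin{conv*}
Cohomology has rational coefficients, and $\deg$ is half the real degree. As in \cite{FL1}, an \emph{invariant of $D$} is a descendant invariant
\begin{equation}\label{e:inv}
\langle\psi^{a_1}\alpha_1,\dots,\psi^{a_n}\alpha_n\rangle^D_{g,n,\ell}
\end{equation}
in which the $\alpha_i$ are restricted from $X$. It is summed over the curve classes of $D$ with a given image $\ell\in N_1(X)$.
\end{conv*}

\begin{thm}\label{t:A}
Let $D\subset X$ be a smooth hypersurface. The invariants of $D$ of genus $g_0$ are determined, through an effective recursion, by the class of $D$, the invariants of $X$, and the invariants \eqref{e:inv} with $g\le g_0$ and
\begin{equation}\label{e:bound}
(\ell,D)+a_1+\dots+a_n\le 2g-2 .
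\end{equation}
If $D$ is ample, finitely many of the latter suffice.
\end{thm}

This contains the theorem of Fan and Lee, and it removes from their initial data every invariant with more than $2g-2-(\ell,D)$ powers of $\psi$. In the top degree $(\ell,D)=2g-2$ only primary invariants remain. Our second theorem shows that these cannot be dispensed with, by any method.

\begin{thm}\label{t:B}
Let $g\ge 10^7$ and $r\ge4$. There are smooth projective varieties $X,X'$ of dimension $2r+1$, smooth very ample hypersurfaces $D\subset X$ and $D'\subset X'$, and a graded ring isomorphism $\varphi:H^*(X)\to H^*(X')$ with the following properties.
\begin{enumerate}
\item $\varphi$ preserves integration, the Chern classes and the integral lattice in $H^2$, and $\varphi(D)=D'$. It identifies the descendant invariants of $X$ and $X'$ in every genus and curve class.
\item $\varphi$ identifies the invariants of $D$ and $D'$ of genus less than $g$, and also those of genus $g$ with $(\ell,D)<2g-2$.
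\item There are a curve class $\ell$ with $(\ell,D)=2g-2$, a class $\alpha\in H^{2r-2}(X)$ and an integer $n>0$ such that
\[
\langle\alpha,\dots,\alpha\rangle^D_{g,n,\ell}=-\langle\varphi\alpha,\dots,\varphi\alpha\rangle^{D'}_{g,n,\ell}=\pm\, n! .
\]
\end{enumerate}
\end{thm}

Here curve classes of $X$ and $X'$ are identified by duality. Thus the quantum Lefschetz hyperplane theorem without a degree bound is false, and for every $g\ge10^7$ the number $2g-2$ in \eqref{e:FL} and \eqref{e:bound} cannot be replaced by $2g-3$. No other choice of $\varphi$ repairs the discrepancy (Remark~\ref{r:intrinsic}).

\begin{rmk}
We comment on the methods and their limits.
\begin{enumerate}
\item Theorem~\ref{t:A} uses the master space of \cite{FL1} and the additional fiber classes studied in the appendix there. For the quintic those classes give no new relation. They do give new relations once one inserts classes produced by the reconstruction procedure of \cite{CK,Gi4}.
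\item In Theorem~\ref{t:B}, $X$ and $X'$ are quadric bundles over a threefold which has no invariants of positive degree. They differ by a characteristic class modulo $2$. The hyperplane sections degenerate along a surface, and the canonical curve of this surface detects the class through a sign. The sign is reminiscent of Mumford's parity for quadratic bundles on curves \cite{Mu}.
\item The examples have $\dim D\ge8$, and $\varphi$ is an isomorphism of rational cohomology. We obtain nothing new for Calabi--Yau threefolds, and we do not know whether the bound is optimal in small genus.
\end{enumerate}
\end{rmk}

\section{Statements of main results}

\subsection{Descendant potentials}
We work over rings of formal power series in auxiliary variables, and call an element \emph{small} if it vanishes when these variables are set to $0$. Let $Y$ be a smooth projective variety and $(g,\ell)\ne(0,0)$. Let $f$ be a Laurent series in $z$ with values in $H^*(Y)$ such that $f-z$ is small. Write its nonnegative part as $[f]_+=z+T(-z)$, and put
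\[
F^Y_{g,\ell}(f)=\sum_m\frac1{m!}\langle T(\psi),\dots,T(\psi)\rangle^Y_{g,m,\ell}.
\]

\begin{lem}\label{l:sym}
If $u\in H^0(Y)\oplus H^2(Y)$ and the scalar $c-1$ are small, then
\[
F^Y_{g,\ell}(c\,e^{u/z}f)=c^{2-2g}e^{(\ell,u)}F^Y_{g,\ell}(f).
\]
For $(g,\ell)=(1,0)$ this holds up to an additive term independent of $f$.
\end{lem}

\begin{proof}
The infinitesimal variations $\delta f=uf/z$ and $\delta f=f$ correspond to $\delta T=u-u\,(T(\psi)-T(0))/\psi$ and $\delta T=T(\psi)-\psi$. So the lemma is the integrated form of the string, divisor and dilaton equations.
\end{proof}

\subsection{Quantum Lefschetz}
We call $(g,\ell)$ the \emph{order} of an invariant. We write $(g',\ell')\le(g,\ell)$ if $g'\le g$ and $\ell-\ell'$ is effective or zero.

\begin{thm}\label{t:rec}
If $(\ell,D)+\sum a_i>2g-2$, the invariant \eqref{e:inv} is a polynomial in
\begin{itemize}
\item invariants of $X$ of order at most $(g,\ell)$,
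\item invariants of $D$ of order less than $(g,\ell)$,
\item invariants of $D$ of order $(g,\ell)$ whose total power of $\psi$ is less than $\sum a_i$.
\end{itemize}
The polynomial can be computed from the ring $H^*(X)$, its Poincar\'e pairing and the class of $D$.
\end{thm}

This is proved in Section~\ref{s:master}. We first draw the consequence.

\begin{proof}[Proof of Theorem~\ref{t:A}]
Apply Theorem~\ref{t:rec} by induction on the order and, within one order, on $\sum a_i$. This gives the first assertion.

If $D$ is ample, finitely many $(g,\ell)$ with $g\le g_0$ satisfy \eqref{e:bound}. Fix one of them and take the $\alpha_i$ from a homogeneous basis. At most $2g-2$ insertions involve $\psi$. Primary insertions from $H^0$ and $H^2$ are removed by the string and divisor equations, which preserve \eqref{e:bound}. Those from $H^1$ anticommute, so their number is bounded. The remaining insertions have degree at least $3/2$, so the dimension constraint bounds their number too.
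\end{proof}

\subsection{Invariants of quadric fibrations}\label{s:Y}
Theorem~\ref{t:B} rests on an explicit computation. Let $W$ be a smooth projective variety, $S\subset W$ a smooth divisor with equation $\delta\in H^0(\sO(S))$, and $N_+$ a vector bundle of rank $\rho\ge2$ on $W$. Put $N_-=N_+^\vee(S)$ and
\[
Y=\{\langle x_+,x_-\rangle=\delta x_0^2\}\subset\Pp(N_+\oplus\sO\oplus N_-),
\]
where $\Pp$ parametrizes lines. This is a smooth variety. The fibers of $Y\to W$ are smooth quadrics outside $S$ and quadric cones over $S$. We embed $S$ in $Y$ as the locus $x_+=x_-=0$ of their vertices.

Let $\zeta$ be the class of $\{x_0=0\}$ and $\omega$ the class of $\Pp(N_+)$. They have degrees $1$ and $\rho$. A class on $Y$ is \emph{admissible} if it is an $H^*(W)$-linear combination of $\omega$ and the powers $\zeta^j$, $j\ge0$. Let $\lin$ be the class of a line in a fiber. We write $\beta+d\lin$ for the curve class with image $\beta$ in $W$ and degree $d$ on $\zeta$. A curve class is \emph{horizontal} if $\beta\ne0$.

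\begin{thm}\label{t:quadric}
Suppose that $W$ is a threefold with $H^1(W)=0$, and that $K_W$ and $S$ are very ample. Let $C\subset S$ be a smooth canonical curve, $g$ its genus, and $n=2g-2-S\cdot C=(2K_W+S)\cdot C$.
\begin{enumerate}
\item A descendant invariant of $Y$ with admissible insertions, horizontal curve class and genus at most $g$ vanishes, unless the genus is $g$ and the class is $[C]+d\lin$ with $d\ge n$.
\item Let $\alpha=\kappa\omega+\sum_{j\ge0}\gamma_j\zeta^{\rho-j}$ with $\kappa\in\Q$ and $\gamma_j\in H^{2j}(W)$. Then
\[
\langle\alpha,\dots,\alpha\rangle^Y_{g,n,[C]+n\lin}=(-1)^{\chi(\sO_S)+\chi(N_-|_C)}\,n!\,(-\kappa)^n .
\]
\end{enumerate}
\end{thm}

We prove this in Section~\ref{s:quadric} and deduce Theorem~\ref{t:B} in Section~\ref{s:examples}. These two sections do not depend on Section~\ref{s:master}.

\section{Virtual localization on the master space}\label{s:master}
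This section contains the proof of Theorem~\ref{t:rec}. Put $b=2g-2-(\ell,D)$, so that the hypothesis reads $\sum a_i>b$. Invariants of order $(0,0)$ are known multiples of $\int_XD\alpha_1\cdots\alpha_n$. We may therefore assume that $(g,\ell)\neq(0,0)$, that the $\alpha_i\in H^*(X)$ are homogeneous, and that
\begin{equation}\label{e:dim}
\textstyle\sum_i(a_i+\deg\alpha_i)=\vdim\bM_{g,n}(D,\ell).
\end{equation}

\subsection{The master space}
Following \cite{FL1}, let $\X$ be the blow-up of $X\times\Pp^1$ along $D\times\{0\}$, with exceptional divisor $E$. Let $\C^*$ act on $\Pp^1$ with weight $-1$ at $0$, and let $\lambda$ be the equivariant parameter. The fixed loci in $\X$ are the strict transform $X_0$ of $X\times\{0\}$, the fiber $X_\infty$, and the section $D_0$ of $E\to D$ disjoint from $X_0$. Their normal bundles are
\[
\sO(-D)^-,\qquad \sO^+,\qquad \sO(D)^+\oplus\sO^-,
\]
where a superscript $\pm$ indicates the weight $\pm1$. Classes on $X$ are pulled back to $\X$ without change of notation. Let $P$ be the equivariant class of $X_0$. Then $P|_{D_0}=0$ and $E|_{D_0}=-\lambda$.

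Let $\gamma$ be the class of a fiber of $E\to D$. We write $\ell+K\gamma$ for the class of degree $0$ over $\Pp^1$ which projects to $\ell$ and has degree $K$ on $P$. (If $D$ is disconnected, we sum over such classes.) Then
\begin{equation}\label{e:vdim}
\vdim\bM_{g,m}(\X,\ell+K\gamma)=\vdim\bM_{g,m}(D,\ell)+K-b .
\end{equation}

\subsection{Insertions and their tails}
For a small $t(z)\in H^*_{\C^*}(\X)[z]$ put
\[
J(t)=z+t(-z)+\sum_{K,m}\frac{q^K}{m!}(ev_0)_*\left(\frac{\prod_{i=1}^m ev_i^*t(\psi_i)}{z-\psi_0}\cap[\bM_{0,1+m}(\X,K\gamma)]^{\vir}\right).
\]
These points form Givental's cone $\cL$, restricted to the curve classes $K\gamma$. We need three known facts about it.

First, if $\cT$ is the tangent space to $\cL$ at $f$, then $f\in z\cT\subset\cL$, and $\cT$ is the tangent space at every point of $z\cT$ \cite[Theorem~1]{Gi3}.

Second, for $K>0$ the stable maps lie in fibers of $E\to D$, on which the normal bundle of $E$ has degree $-1$. So $J(0)$ is the equivariant $J$-function of $\sO_{\Pp^1}(-1)$ \cite{Gi2}, with Chern classes in place of the torus weights:
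\begin{equation}\label{e:J}
J(0)=z\sum_{K\ge0}q^K\frac{\prod_{m=0}^{K-1}(E-mz)}{\prod_{m=1}^K(P+mz)(D-E+mz)} .
\end{equation}

Third, consider the virtual localization formula \cite{GP} for invariants of $\X$ with insertions $t(\psi)$. A \emph{tail} is a genus $0$ tree with class a multiple of $\gamma$, possibly carrying markings, attached by one edge to a vertex over $D_0$. Let $T(\psi)$ be $t(\psi)|_{D_0}$ plus the contributions of all tails, viewed as an insertion at that vertex. Then
\begin{equation}\label{e:tail}
z+T(-z)=\big[J(t)|_{D_0}\big]_+ ,
\end{equation}
where the right side is expanded in powers of $\lambda^{-1}$ before truncation \cite{Gi2,Br,FL3}. Indeed, in the localization formula for $J(t)|_{D_0}$, the graphs with the marking $0$ at the end of an edge are the tails, and the other graphs contribute only negative powers of $z$.

We now choose the insertion. Let $\epsilon_i$ be a variable of the same parity as $\alpha_i$, with $\epsilon_i^2=0$. Put $\nabla=P+zq\partial_q$ and
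\[
f=\prod_{i=1}^n\Big(1+\frac{\epsilon_i\alpha_i\nabla^{a_i}}{z}\Big)\,e^{q/z}J(0).
\]
Set $\deg z=\deg q=\deg\lambda=1$ and $\deg\epsilon_i=1-a_i-\deg\alpha_i$.

\begin{lem}\label{l:cone}
We have $f=J(t)$, where $t$ is homogeneous of degree $1$ and its coefficients are polynomials in $P$, $E$, $D$ and the $\alpha_i$.
\end{lem}

\begin{proof}
We use the argument of \cite{Gi4}. The linear vector fields $1/z$ and $\nabla/z$ are tangent to $\cL$ by the string and divisor equations. In particular $e^{q/z}J(0)\in\cL$. The field $\alpha_i/z$ is tangent too. This follows from the string equation, because our curves are contracted in $X$, so that $ev_j^*\alpha_i$ does not depend on $j$.

By the first fact above, $\nabla$ and $\alpha_i$ preserve each ruling $z\cT$. Hence so does $\alpha_i\nabla^{a_i}$, and $\alpha_i\nabla^{a_i}/z$ is tangent to $\cL$. Since $\epsilon_i^2=0$, each factor in the definition of $f$ preserves $\cL$. Finally $z+t(-z)$ is the polynomial part of $f$ at $z=\infty$, so the other assertions follow from \eqref{e:J}.
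\end{proof}

Restricting \eqref{e:J} gives $J(0)|_{D_0}=z\,{}_1F_1\big(\frac\lambda z;\frac{D+\lambda}z+1;-\frac qz\big)$. By Kummer's identity $e^x{}_1F_1(v-u;v;-x)={}_1F_1(u;v;x)$, we get
\begin{equation}\label{e:fD}
f|_{D_0}=\prod_{i=1}^n\Big(1+\frac{\epsilon_i\alpha_i(zq\partial_q)^{a_i}}{z}\Big)\;z\sum_{K\ge0}q^K\prod_{m=1}^K\frac{D+mz}{mz\,(\lambda+D+mz)} .
\end{equation}

\subsection{Recursion}
With $t$ as in Lemma~\ref{l:cone}, let $R$ be the coefficient of $\epsilon_1\cdots\epsilon_n$ in
\[
\sum_{K,m}\frac{q^K}{m!}\langle t(\psi),\dots,t(\psi)\rangle^{\X}_{g,m,\ell+K\gamma}.
\]
It is a Laurent series in $q$. As $\X$ is projective, the coefficient $[q^K]R$ is a polynomial in $\lambda$. By \eqref{e:dim} and \eqref{e:vdim} it is homogeneous of degree $b-K$. Therefore
\begin{equation}\label{e:vanish}
[q^K]R=0\qquad\text{for all }K>b .
\end{equation}
We evaluate $R$ by localization. Call a graph \emph{leading} if it has a vertex over $D_0$ of order $(g,\ell)$. The rest of such a graph consists of tails.

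\subsubsection{The leading graphs}
Put $Q=q/\lambda$ and
\[
c_a(Q)=(1-Q)\,(Q\partial_Q)^a\frac1{1-Q}.
\]
This rational function has a pole of order exactly $a$ at $Q=1$.

\begin{lem}\label{l:lead}
The leading graphs contribute to $R$ the series
\[
\pm\lambda^b(1-Q)^b\prod_{i=1}^nc_{a_i}(Q)\cdot\langle\psi^{a_1}\alpha_1,\dots,\psi^{a_n}\alpha_n\rangle^D_{g,n,\ell},
\]
plus an explicit linear combination of invariants of $D$ of order $(g,\ell)$ whose total power of $\psi$ is less than $\sum a_i$.
\end{lem}

\begin{proof}
By \eqref{e:tail}, the leading graphs sum to the version of $F^D_{g,\ell}(f|_{D_0})$ twisted by the inverse Euler class of $\sO(D)^+\oplus\sO^-$. The twisting class has the form $(-1)^{1-g}\lambda^b(1+\sum_{j>0}\lambda^{-j}e_j)$ with $\deg e_j=j$. Similarly, \eqref{e:fD} expands at fixed $Q$ as $\sum_{j\ge0}\lambda^{-j}f_j$, where $f_j$ has degree $1+j$ in $z$, the $\epsilon_i$ and the cohomology of $D$. By \eqref{e:dim}, the terms with $j=0$ already exhaust the virtual dimension in the coefficient of $\epsilon_1\cdots\epsilon_n$. So we need this coefficient in $(-1)^{1-g}\lambda^bF^D_{g,\ell}(f_0)$, where
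\[
f_0=\prod_{i=1}^n\Big(1+\frac{\epsilon_i\alpha_i(zQ\partial_Q)^{a_i}}{z}\Big)\;z\,(1-Q)^{-1-D/z}.
\]

Write $(zQ\partial_Q)^a(1-Q)^{-1-D/z}=B_a\cdot(1-Q)^{-1-D/z}$. Then $B_a$ is a homogeneous polynomial of degree $a$ in $z$ and $D$. Setting $D=0$ shows that its coefficient of $z^a$ is $c_a(Q)$. We obtain $f_0=(1-Q)^{-1-D/z}h$, with
\[
h=z+\sum_{\emptyset\ne I\subset\{1,\dots,n\}}\Big(\prod_{i\in I}\epsilon_i\alpha_i\Big)z^{1-|I|}B_{a_I},\qquad a_I=\sum_{i\in I}a_i .
\]
Lemma~\ref{l:sym} gives $F^D_{g,\ell}(f_0)=(1-Q)^bF^D_{g,\ell}(h)$. When $(g,\ell)=(1,0)$ we have $n\ge1$, so the additive term in that lemma plays no role. In the coefficient of $\epsilon_1\cdots\epsilon_n$ in $F^D_{g,\ell}(h)$, the total power of $\psi$ is at most $\sum a_i$. Equality requires that every $I$ used is a singleton and that $c_{a_i}z^{a_i}$ is chosen from each $B_{a_i}$.
\end{proof}

For the quintic and $n=0$, the factor $(1-Q)^b$ is the one found in the appendix of \cite{FL1}.

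\subsubsection{The other graphs}

\begin{lem}\label{l:other}
The contribution of the remaining graphs to $[q^K]R$ is a polynomial in invariants of $X$ of order at most $(g,\ell)$ and invariants of $D$ of order less than $(g,\ell)$.
\end{lem}

\begin{proof}
Finitely many graphs contribute. Their vertices give twisted invariants of $X$ and $D$ of the stated orders. Their edges are covers of fibers of $E\to D$, and contribute explicit functions of $\lambda$ and the class $D$ \cite{FL1}. Each edge joins $D_0$ to $X_0$, and is glued to its vertex over $X_0$ by the diagonal class of $X$. So all insertions over $D_0$ are restricted from $X$.

The quantum Riemann--Roch theorem \cite{CG} converts twisted invariants to ordinary ones without raising the order. We must check that on $D$ it introduces only classes restricted from $X$. The twisting acts on the total potential as the exponential of a second order operator, which comes from Mumford's formula for the classes $ch_k$ of the twisting complex. The first order part inserts a monomial in $\psi$ and $D$, or multiplies an insertion by one. The second order part inserts $D^j\cdot[\Delta_D]$, times powers of $\psi$, at the two branches of a node, where $\Delta_D$ is the diagonal. The terms with $j=0$ come from odd $k$. Their coefficients are odd functions of the weight, so they cancel between $\sO(D)^+$ and $\sO^-$. The other terms are multiples of $D\cdot[\Delta_D]$, which is the restriction of the diagonal class of $X$.
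\end{proof}

\subsubsection{End of the proof}
Since $\sum a_i>b$, the function $(1-Q)^b\prod c_{a_i}(Q)$ has a pole at $Q=1$. It therefore has infinitely many nonzero Taylor coefficients at $Q=0$. Choose $K>b$ such that the coefficient of $Q^K$ is nonzero. By Lemmas~\ref{l:lead} and~\ref{l:other}, equation \eqref{e:vanish} for this $K$ can be solved for the invariant \eqref{e:inv}. This proves Theorem~\ref{t:rec}. \qed

\subsection{An example}
The invariant $\langle\psi\rangle^D_{1,1,0}$ satisfies \eqref{e:FL} but not \eqref{e:bound}. Here $b=0$ and $B_1=(z+D)Q/(1-Q)$, and \eqref{e:vanish} with $K=1$ becomes
\[
\langle D-\psi\rangle^D_{1,1,0}=\langle D\rangle^X_{1,1,0}.
\]
With $d=\dim D$, this says that $\int_D\big(D\,c_{d-1}(T_D)+c_d(T_D)\big)=\int_Dc_d(T_X)$, in agreement with the normal bundle sequence.

\section{Virtual localization on a quadric fibration}\label{s:quadric}
This section contains the proof of Theorem~\ref{t:quadric}. We show that the generating function is multiplicative in a few numerical data. This reduces the problem to genus $0$.

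\subsection{The horizontal vertex}
We begin with a vanishing statement.

\begin{lem}\label{l:van}
Let $p:B\to W$ be a smooth morphism of smooth projective varieties, and $\ell$ a curve class with $\beta=p_*\ell\ne0$. If $\vdim\bM_{h,0}(W,\beta)<0$, then $[\bM_{h,m}(B,\ell)]^{\vir}=0$ for all $m$. This applies to all $h$ and all $\beta\neq0$ if $W$ is a threefold with $K_W$ ample.
\end{lem}

\begin{proof}
The class $[\bM_{h,m}(W,\beta)]^{\vir}$ is pulled back from $\bM_{h,0}(W,\beta)$, so it is zero. Since $p$ is smooth, $\bM_{h,m}(B,\ell)\to\bM_{h,m}(W,\beta)$ has a compatible relative perfect obstruction theory \cite[Section~5.3]{Ma2}. By functoriality \cite{Ma1}, $[\bM_{h,m}(B,\ell)]^{\vir}$ is the virtual pull-back of zero. For a threefold, $\vdim\bM_{h,0}(W,\beta)=-K_W\cdot\beta$.
\end{proof}

We treat the variety $Y$ of Section~\ref{s:Y} in two situations at once.
\begin{itemize}
\item[(I)] $W,S,C,g$ are as in Theorem~\ref{t:quadric}. We put $\nu=(-1)^{\chi(\sO_S)}$.
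\item[(II)] $W$ is the Hirzebruch surface $\mathbb F_k$ with $k\in\{2,3\}$, and $S=C$ is its negative section. We put $g=0$ and $\nu=1$.
\end{itemize}
In both cases let $\sigma=S\cdot C$, $n=2g-2-\sigma$ and $e=\deg N_+|_C$. In case (II), $n=k-2$.

In case (I), $S$ is a minimal surface of general type, $C$ is connected and $g=K_S^2+1\ge2$. We use the following results of Lee--Parker \cite{LP} and Kiem--Li \cite{KL1,KL2}. For $\beta\ne0$, the class $[\bM_{h,0}(S,\beta)]^{\vir}$ is supported on maps with image $C$. So for $h\le g$ it vanishes unless $(h,\beta)=(g,[C])$. In that case it equals $\nu$ times the point given by the inclusion $C\subset S$. The last statement is also true, trivially, in case (II).

Let $\C^*$ act on $Y$ with weights $1,0,-1$ on $N_+,\sO,N_-$. The fixed loci are $\Pp(N_+)$, $\Pp(N_-)$ and $S$, and the normal bundle of $S$ is $N_+\oplus N_-$. The classes $\zeta$ and $\omega$ are represented by invariant subvarieties disjoint from $S$. We use these equivariant lifts, which vanish on $S$. Let $\theta_1,\theta_2,\dots$ be the monomials $\psi^a\omega$ and $\psi^a\zeta^j$, and consider an insertion
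\[
t=\sum_it_i\theta_i,\qquad t_i\in H^*(W)\text{ small}.
\]

We apply the localization formula. The one-dimensional orbits are not isolated, and the fixed loci for such actions are described in \cite{MM} and \cite[Section~2]{FL3}. We need only one feature. A node joining a component inside $Y^{\C^*}$ to a moving component has nonzero weight, so it is not smoothed within the fixed locus. Hence the contribution of a graph splits at each stable vertex, and contains the virtual class of that vertex as a factor.

All moving components lie in fibers of $Y\to W$, so a graph of horizontal class has a horizontal vertex. Consider case (I) in genus at most $g$. By Lemma~\ref{l:van}, a horizontal vertex over $\Pp(N_\pm)$ contributes zero. A horizontal vertex over $S$ must have genus $g$ and class $[C]$, so there is only one. Thus the invariants vanish unless the genus is $g$ and the class is $[C]+d\lin$.

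In case (II) we consider only genus $0$ and the classes $[C]+d\lin$. The only curve of class $[C]$ in $W$ is $C$, so there is again one horizontal vertex. Since $\vdim\bM_{0,0}(W,[C])=1-k<0$, Lemma~\ref{l:van} forces it to lie over $S$.

In both cases the rest of the graph consists of genus $0$ trees in the fibers. Let $T(\psi)$ be $t|_S$ plus the contributions of all such trees, a tree of class $d\lin$ being weighted by $q^d$. The virtual class of the horizontal vertex is $\nu[\bM_{g,m}(C,[C])]$. On it, the inverse Euler class coming from $N_+\oplus N_-$ is the constant
\[
\lambda^{-\chi(N_+|_C)}(-\lambda)^{-\chi(N_-|_C)}=(-1)^{\chi(N_-|_C)}\lambda^{\rho n}.
\]
We conclude that
\begin{equation}\label{e:Z}
\sum_{d,m}\frac{q^d}{m!}\langle t,\dots,t\rangle^Y_{g,m,[C]+d\lin}=\nu\,(-1)^{\chi(N_-|_C)}Z,\qquad Z=\lambda^{\rho n}F^C_{g,[C]}\big(z+T(-z)|_C\big).
\end{equation}

\subsection{Multiplicativity}
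Since $H^1(W)=0$, we can write $t_i|_C=t_i^0+t_i^1[\mathrm{pt}]$. Fix $\rho$ and the $t_i^0$, and collect the remaining data in the vector
\[
v=\big(g-1,\ \sigma,\ e,\ t^1\big),\qquad t^1=(t_i^1)_i .
\]

\begin{lem}\label{l:mult}
There is a function $Z(v)$, defined for all integers $g,\sigma,e$ and all small $t^1$, which satisfies $Z(v+v')=Z(v)Z(v')$ and equals the series $Z$ in both cases {\rm(I)} and {\rm(II)}.
\end{lem}

\begin{proof}
The section $\delta$ defines a smooth morphism from the frame bundle of $(N_+,\sO(S))$ to $\mathbb A^1$. Over the frame bundle, $Y$ is the pull-back of the $(GL_\rho\times\C^*)$-equivariant family $\{\langle x_+,x_-\rangle=\delta x_0^2\}\subset\mathbb A^1\times\Pp^{2\rho}$. Moduli spaces of genus $0$ maps to fibers commute with smooth base change, and so do their virtual classes and virtual normal bundles. Hence a tree contributes the product of the $t_i$ that it carries with a universal series in $\lambda^{\pm1}$, $\psi$, $S$ and the Chern classes of $N_+$. It follows that the $H^0$-part of $T|_C$ does not depend on $v$, and that the integral of its $H^2$-part is a universal linear function of $(\sigma,e,t^1)$.

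Write $T|_C=\sum T_j\psi^j$. Let $u\in H^0(C)\oplus H^2(C)$ be the unique small solution of $u=\sum_jT_ju^j/j!$, and let $c$ be the $H^0$-part of $1-\sum_jT_{j+1}u^j/j!$. Then $c^{-1}e^{-u/z}(z+T(-z)|_C)$ corresponds to an insertion all of whose terms have degree at least $2$. As $\bM_{g,m}(C,[C])$ has dimension $m$, the value of $F^C_{g,[C]}$ there is $1$. Lemma~\ref{l:sym} now gives
\[
Z=\lambda^{\rho(2g-2-\sigma)}\,c^{2-2g}\exp\int_Cu .
\]
Here $c$ depends only on the $H^0$-part of $T|_C$. Since $[\mathrm{pt}]^2=0$, the integral $\int_Cu$ is linear in the $H^2$-part, with coefficients depending only on the $H^0$-part. So this formula defines the required function.
\end{proof}

\subsection{Reduction to genus zero}
Case (II) realizes every vector $(-1,-k,e,t^1)$ with $k=2,3$: take $N_+$ to be a sum of line bundles, and use multiples of the fiber class of $\mathbb F_k$ for $c_1(N_+)$ and the $t_i^1$. Since $Y$ is projective, the coefficients of $Z(-1,-k,e,t^1)$ are polynomials in $\lambda$. For $k=2$ the constant term is $1$, so the inverse series also has polynomial coefficients.

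Put $v_k=(-1,-k,0,0)$. The vector $v$ of case (I) decomposes as
\[
v=n\,v_3-(g+n)\,v_2+(-1,-2,e,t^1).
\]
As $n>0$, we can set $\lambda=0$ in the resulting product formula, and find
\begin{equation}\label{e:power}
Z(v)|_{\lambda=0}=\big(Z(v_3)|_{\lambda=0}\big)^n\cdot U,\qquad U-1\text{ small}.
\end{equation}
Up to sign, $Z(v_3)|_{\lambda=0}$ is a generating function of nonequivariant invariants of the model over $\mathbb F_3$. In this model
\[
\vdim\bM_{0,0}(Y,[C]+d\lin)=d(2\rho-1)-\rho .
\]
This is negative for $d=0$, so $q$ divides $Z(v_3)|_{\lambda=0}$. By \eqref{e:power}, $q^n$ divides $Z(v)|_{\lambda=0}$. This proves Theorem~\ref{t:quadric}(a).

For (b), take $t=s\alpha$ with $s$ a variable, so that $\sum t_i^0\theta_i=s(\kappa\omega+\gamma_0\zeta^\rho)$. The virtual dimension above is positive for $d=1$, so $Z(v_3)|_{\lambda=0}$ has no term $qs^0$. By \eqref{e:power}, the coefficient of $q^ns^n$ in $Z(v)|_{\lambda=0}$ is the $n$-th power of the coefficient of $qs$ in $Z(v_3)|_{\lambda=0}$. In view of \eqref{e:Z}, the next lemma completes the proof of Theorem~\ref{t:quadric}.

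\begin{lem}
The coefficient of $qs$ in $Z(v_3)$ is $-\kappa$.
\end{lem}

\begin{proof}
Take $N_+$ trivial. The insertion vanishes on $S=C$. So the only graphs that contribute have a single line from $S$ to $\Pp(N_\pm)$, with the marking at its far end. The horizontal vertex is $\bM_{0,1}(C,[C])=C$, on which $\psi$ has degree $-2$ and the class $S$ has degree $-3$.

The lines from a point $o\in S$ to $\Pp(N_+)$ form a $\Pp^{\rho-1}$, with hyperplane class $\eta$. Their tangent weight at $o$ is $w=\lambda-\eta$. In $K$-theory,
\[
T_Y=T_W+(N_+\oplus\sO\oplus N_-)(1)-\sO-\sO(2)\otimes\sO(S).
\]
The sections of $\sO(1)$ and $\sO(2)$ on the line which vanish at $o$ have weights $-w$ and $-w,-2w$ respectively. The term $N_+(1)$ gives the fixed part. So the edge and its node contribute
\[
\frac{(S-w)(S-2w)}{(-w)(S-\lambda-w)^\rho}\cdot\frac1{w-\psi}.
\]
At the far end, $\zeta=-w$ and $\omega=(-w)(S-\lambda-w)^\rho/(S-2w)$. For lines to $\Pp(N_-)$, one interchanges $\lambda$ and $S-\lambda$, and $\omega$ restricts to $0$.

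The insertion $\omega$ therefore gives
\[
\int_C\int_{\Pp^{\rho-1}}\frac{S-w}{w-\psi}=\int_C\frac{S-\psi}{(\lambda-\psi)^\rho}=-\lambda^{-\rho}.
\]
For $\zeta^\rho$, the two integrals over $\Pp^{\rho-1}$ are the negatives of the residues at $w=\lambda$ and $w=S-\lambda$ of
\[
\frac{(-w)^{\rho-1}(S-w)(S-2w)}{(\lambda-w)^\rho(S-\lambda-w)^\rho(w-\psi)}\,dw .
\]
As $\rho\ge2$, there is no residue at infinity. So their sum is the residue at $w=\psi$. It is divisible by $(S-\psi)(S-2\psi)$, which is zero on a curve. Multiplying by the factor $\lambda^\rho$ in $Z(v_3)$ gives the lemma.
\end{proof}

\section{Two quadric bundles}\label{s:examples}
This section contains the proof of Theorem~\ref{t:B}.

\subsection{The construction}\label{s:constr}
Let $W_0$ be the blow-up of $\Pp^3$ at a point, $H$ the pull-back of the hyperplane class and $E$ the exceptional divisor. Then
\[
HE=0,\qquad H^3=E^3=1,\qquad K_{W_0}=-4H+2E,
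\]
and $xH-yE$ is very ample when $x>y>0$. Put $M=H+E$. Choose divisor classes $A_0,B_0$ such that
\begin{equation}\label{e:ample}
A_0,\quad A_0-H,\quad A_0-E,\quad A_0-M,\quad B_0,\quad B_0+K_{W_0}\quad\text{are very ample.}
\end{equation}
On $W_0\times\Pp^1$ let $f$ be the pull-back of the class of a point of $\Pp^1$. Choose an odd $k\ge3$ and any $m\ge1$. Let $W$ be a smooth divisor of class $B=B_0+kf$, and put $A=A_0+mf$. Then $W$ is a threefold, $K_W$ is very ample, and $H^1(W)=0$ by the Lefschetz theorem.

Consider the rank $r$ bundles
\[
\Lambda=\sO^{\oplus r},\qquad\Lambda'=\sO^{\oplus(r-1)}\oplus\sO(H)
\]
on $W$. We describe the construction for $\Lambda$, and use primes for the same construction applied to $\Lambda'$. The bundle $V=\Lambda\oplus\Lambda^\vee(M)$ carries the nondegenerate quadratic form $(x,y)\mapsto\langle x,y\rangle$ with values in $\sO(M)$. Let $X\subset\Pp(V)$ be its zero locus. It is a smooth quadric bundle over $W$, of total dimension $2r+1$. Let $\xi=c_1(\sO(1))$. By \eqref{e:ample}, $V^\vee(A)$ is a sum of very ample line bundles, so $\xi+A$ is very ample. Let $D\subset X$ be the hypersurface defined by a general section
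\[
s=(s_1,s_2)\in H^0\big(\Lambda^\vee(A)\big)\oplus H^0\big(\Lambda(A-M)\big).
\]

Since $r>3$, the section $s_1$ vanishes nowhere. For fixed $s_1$, the sections $\delta=\langle s_1,s_2\rangle$ therefore generate $\sO(2A-M)$. So $S=\{\delta=0\}$ is a smooth surface in the very ample class $2A-M$. Let $C$, $g$ and $n$ be as in Theorem~\ref{t:quadric}. The class of $C$ in $W$ and the numbers $g$, $n$, $\chi(\sO_S)$ are the same for $S$ and $S'$. Appendix~\ref{s:genera} shows that every $g\ge10^7$ occurs.

\begin{lem}\label{l:parity}
$H\cdot C$ is odd and $n$ is even.
\end{lem}

\begin{proof}
We compute modulo $2$ on $W_0\times\Pp^1$, whose canonical class is even. We have $S\equiv M$ and $K_W\equiv B$, so
\[
C\equiv(B+M)MB\equiv MB_0^2+M^2B_0+M^2f .
\]
A product of four classes from $W_0$ vanishes. Hence $H\cdot C\equiv H^3=1$ and $E\cdot C\equiv E^3=1$. Finally $n\equiv S\cdot C\equiv M\cdot C\equiv0$.
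\end{proof}

\subsection{The isomorphism and the fiber classes}
Let $\cQ\subset\Pp^{2r-1}$ be the standard quadric. Let $G$ be the product of $\C^*$ and the identity component of the group of similitudes of the standard form on $\C^{2r}$. The pair $(V,\sO(A))$ defines a principal $G$-bundle $\Fr\to W$, with $X=\Fr\times_G\cQ$.

The ring $H^*(BG)$ consists of the invariants of a Weyl group of type $D_r$. If $x_1,\dots,x_r$ are the Chern roots of $\Lambda$, each decreased by $M/2$, its generators map to
\[
A,\qquad M,\qquad\text{the elementary symmetric polynomials in }x_1^2,\dots,x_r^2,\qquad x_1\cdots x_r .
\]
For $\Lambda$ all $x_i$ equal $-(H+E)/2$. For $\Lambda'$ one of them is replaced by $(H-E)/2$, which has the same square because $HE=0$. The product $x_1\cdots x_r$ vanishes in both cases, as $r>\dim W$. So $\Fr$ and $\Fr'$ induce \emph{the same} homomorphism $H^*(BG)\to H^*(W)$. By the Leray--Hirsch theorem we obtain
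\[
\varphi:\ H^*(X)\cong H^*(W)\otimes_{H^*(BG)}H^*_G(\cQ)\cong H^*(X').
\]
It preserves integration, the class $c(T_X)=c(T_W)\,c^G(T_\cQ)$, the lattice $H^2(W,\Z)\oplus\Z\xi$, and the class $\xi+A$ of $D$.

\begin{lem}\label{l:vertical}
In every genus $h$ and every class $d\lin$ with $d\ge0$, the map $\varphi$ identifies the invariants of $D$ and $D'$, and also those of $X$ and $X'$.
\end{lem}

\begin{proof}
We use Siebert's formula \cite[Theorem~4.6]{Si}. For a moduli stack $\mathcal M$ embedded in a smooth Deligne--Mumford stack $\mathcal N$, it says that $[\mathcal M]^{\vir}$ is the part of virtual dimension of
\[
c(T^{\vir})^{-1}\,c(T_{\mathcal N})\cap s(\mathcal M,\mathcal N).
\]
Its proof needs only the embedding and a global resolution of the obstruction theory, which exist for stable maps by \cite[Appendices~A and~B]{GP}.

Let $U=\operatorname{Hom}(\C^{2r},\C)\setminus\{0\}$. The group $G$ has two orbits on $U$, the null cone and its complement. The section $s$ defines an equivariant map $\Fr\to U$. It is transverse to the null cone because $\delta$ vanishes transversally. Hence it is smooth.

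Embed $\bM_{h,j}(\Pp^{2r-1},d)$ in a smooth stack $\mathcal N_0$ as in \cite{GP}; the construction is $G$-equivariant. Let $\mathcal M_U\subset U\times\mathcal N_0$ be the stack of maps to the hyperplane sections of $\cQ$, which is proper over $U$. The pair
\[
\bM_{h,j}(D,d\lin)\subset\Fr\times_G\mathcal N_0
\]
is obtained from $\mathcal M_U\subset U\times\mathcal N_0$ by the smooth base change $\Fr\to U$ followed by the quotient by $G$. Its Segre class is therefore pulled back from an equivariant class on $\mathcal M_U$.

Moreover, $T_D-T_W$ comes from an equivariant $K$-class on $\cQ$. So $T^{\vir}$ is the sum of $(\sO-\mathbb E^\vee)\otimes T_W$ and an equivariant class from $\mathcal M_U$, where $\mathbb E$ is the Hodge bundle. Thus $[\bM_{h,j}(D,d\lin)]^{\vir}$ is a graded part of $c(\mathbb E^\vee\otimes T_W)\cap\vartheta$, where $\vartheta$ is pulled back from an equivariant class on $\mathcal M_U$ that does not depend on $\Lambda$ or $s$.

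Now insert $\psi$ classes, classes from $H^*_G(\cQ)$ and classes from $W$, and push forward to $W$. By flat base change, the result is a universal expression in the inserted classes from $W$, the Chern classes of $W$, and classes from $H^*_G(U)$. In the relevant degrees, which are at most $3$, we have $H^*_G(U)=H^*(BG)$. So the result is the same for $D$ and $D'$. For $X$ and $X'$, repeat the argument with $U$ replaced by a point and the hyperplane sections by $\cQ$.
\end{proof}

By Lemma~\ref{l:van}, all horizontal invariants of $X$ and $X'$ vanish. This proves Theorem~\ref{t:B}(a).

\subsection{The horizontal classes}
Let $\Lambda_0$ be the kernel of $s_1:\Lambda\to\sO(A)$. It is a bundle of rank $\rho=r-1$.

\begin{lem}\label{l:deform}
$D$ is deformation equivalent, over $W$, to the variety $Y$ of Section~\ref{s:Y} with
\[
N_+=\Lambda_0(A-M),\qquad N_-=\Lambda_0^\vee(A).
\]
Under this deformation $\xi+A$ becomes $\zeta+S$, and $[\Pp(\Lambda)]|_D$ becomes $\omega$. Every class restricted from $X$ becomes admissible.
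\end{lem}

\begin{proof}
$D$ is the quadric fibration in $\Pp(V_2)$, where $V_2=\ker(s:V\to\sO(A))$. Put $V_1=V_2\cap\Lambda_0^\perp$. The filtration $\Lambda_0\subset V_1\subset V_2$ has graded pieces $\Lambda_0$, $\sO(M-A)$ and $\Lambda_0^\vee(M)$.

Locally on $W$, choose a frame in which $s_1=(0,\dots,0,1)$ and $s_2=(b_1,\dots,b_r)$. Then $\delta=b_r$, the bundle $V_2$ is given by $x_r=-\sum b_iy_i$, and the form on it is
\[
\sum_{i<r}(x_i-b_iy_r)\,y_i-\delta y_r^2 .
\]
So $V_2$ is locally isomorphic, as a filtered quadratic bundle, to its associated graded with the form $\langle x_+,x_-\rangle-\delta x_0^2$. The transition functions are unipotent isometries. Conjugate them by the isometry $\operatorname{diag}(\tau,1,\tau^{-1})$. The result is polynomial in $\tau$ and is the identity at $\tau=0$. This defines a projective family of quadric fibrations over $\mathbb A^1$. It is a product locally on $W$, hence smooth. Its fiber at $\tau=1$ is $D$. Its fiber at $\tau=0$ is $Y$, as one sees by tensoring with $\sO(A-M)$.

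This twist gives $\zeta=\xi-A+M$, that is, $\xi+A=\zeta+S$. The subvariety $\Pp(\Lambda)$ meets $D$ transversally in $\Pp(\Lambda_0)$, which lies in every fiber of the family. Finally, $H^*(X)$ is spanned over $H^*(W)$ by $[\Pp(\Lambda)]$ and the powers of $\xi$.
\end{proof}

\subsubsection{End of the proof}
By Lemma~\ref{l:deform}, the class $\ell=[C]+d\lin$ has
\[
(\ell,D)=S\cdot C+d=2g-2+(d-n).
\]
So by Theorem~\ref{t:quadric}(a), the horizontal invariants of both $D$ and $D'$ vanish in genus less than $g$, and in genus $g$ when $(\ell,D)<2g-2$. Together with Lemma~\ref{l:vertical}, this proves Theorem~\ref{t:B}(b).

For $\alpha\in H^{2\rho}(X)$, let $\kappa(\alpha)$ be the coefficient of $[\Pp(\Lambda)]$ in its Leray--Hirsch expansion. It can be read off from the restriction of $\alpha$ to a fiber $\cQ$, so $\kappa'(\varphi\alpha)=\kappa(\alpha)$. Let $\ell=[C]+n\lin$, so that $(\ell,D)=2g-2$. Since $n$ is even, Theorem~\ref{t:quadric}(b) gives
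\begin{equation}\label{e:final}
\langle\alpha,\dots,\alpha\rangle^D_{g,n,\ell}=(-1)^{\chi(\sO_S)+\chi(N_-|_C)}\,n!\,\kappa(\alpha)^n,
\end{equation}
and likewise for $D'$. Now $c_1(N_-)=rA-c_1(\Lambda)$, so
\[
\chi(N_-|_C)-\chi(N'_-|_{C'})=H\cdot C .
\]
This is odd by Lemma~\ref{l:parity}, so the two signs are opposite. Taking $\alpha=[\Pp(\Lambda)]$ proves Theorem~\ref{t:B}(c). \qed

\begin{rmk}\label{r:intrinsic}
The difference between $D$ and $D'$ can be stated without $\varphi$. Consider the invariants $\langle\alpha,\dots,\alpha\rangle_{g,n,\ell}$ for all $\alpha\in H^{2\rho}(X)$ and all $\ell$ with $(\ell,D)=2g-2$. For the fiber class $(2g-2)\lin$ they vanish by dimension, since $n(\rho-1)<(2\rho-1)(g-1)$. The only other class that can contribute is the one in \eqref{e:final}. Since $n$ is even, these invariants are all nonnegative for one of $D,D'$ and all nonpositive for the other, and they are not all zero.
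\end{rmk}

\appendix

\section{On the range of genera}\label{s:genera}
We check that the construction of Section~\ref{s:constr} reaches every $g\ge10^7$. Put $S_0=2A_0-M$ and $R_0=K_{W_0}+B_0+S_0$. Then
\begin{align*}
g-1=K_S^2&=\big(R_0+(k+2m-2)f\big)^2(S_0+2mf)(B_0+kf)\\
&=2(k+2m-2)\,R_0S_0B_0+2m\,R_0^2B_0+k\,R_0^2S_0,
\end{align*}
where the triple products are taken on $W_0$. Write $k=3+2i$ and $m=1+j$ with $i,j\ge0$. The following three choices satisfy \eqref{e:ample}.
\[
\begin{array}{c|c|c|c|c|c}
A_0&B_0&R_0S_0B_0&R_0^2B_0&R_0^2S_0&g-1\\ \hline
4H-E&8H-3E&580&920&799&7717+2(1959\,i+2080\,j)\\
4H-E&10H-4E&850&1590&1108&11604+4(1404\,i+1645\,j)\\
5H-E&8H-4E&876&1252&1446&12098+4(1599\,i+1502\,j)
\end{array}
\]
In each row the coefficients of $i$ and $j$ inside the parentheses are coprime. For coprime $a$ and $b$, every integer at least $ab$ has the form $ai+bj$ with $i,j\ge0$. So for $g\ge10^7$, the first row covers the odd values of $g-1$, the second the multiples of $4$, and the third the values congruent to $2$ modulo $4$.

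\begin{thebibliography}{ABPZ}

\bibitem[ABPZ]{ABPZ} H.~Arg\"uz, P.~Bousseau, R.~Pandharipande and D.~Zvonkine, \emph{Gromov--Witten theory of complete intersections via nodal invariants}, J. Topol. \textbf{16} (2023).

\bibitem[Br]{Br} J.~Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014).

\bibitem[CGL]{CGL} H.-L.~Chang, S.~Guo and J.~Li, \emph{Polynomial structure of Gromov--Witten potential of quintic $3$-folds}, Ann. of Math. \textbf{194} (2021).

\bibitem[CJR]{CJR} Q.~Chen, F.~Janda and Y.~Ruan, \emph{Punctured logarithmic R-maps}, arXiv:2208.04519.

\bibitem[CK]{CK} I.~Ciocan-Fontanine and B.~Kim, \emph{Big $I$-functions}, Adv. Stud. Pure Math. \textbf{69} (2016).

\bibitem[CGI+]{CGI} T.~Coates, A.~Gholampour, H.~Iritani, Y.~Jiang, P.~Johnson and C.~Manolache, \emph{The quantum Lefschetz hyperplane principle can fail for positive orbifold hypersurfaces}, arXiv:1202.2754.

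\bibitem[CG]{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. \textbf{165} (2007).

\bibitem[FL1]{FL1} H.~Fan and Y.-P.~Lee, \emph{Towards a quantum Lefschetz hyperplane theorem in all genera}, with an appendix joint with E.~Schulte-Geers, arXiv:1712.03573.

\bibitem[FL2]{FL2} H.~Fan and Y.-P.~Lee, \emph{Variations on the theme of quantum Lefschetz}, arXiv:1812.01732.

\bibitem[FL3]{FL3} H.~Fan and Y.-P.~Lee, \emph{On Gromov--Witten theory of projective bundles}, arXiv:1607.00740.

\bibitem[Gi1]{Gi1} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996).

\bibitem[Gi2]{Gi2} A.~Givental, \emph{Elliptic Gromov--Witten invariants and the generalized mirror conjecture}, in: Integrable systems and algebraic geometry, World Scientific, 1998.

\bibitem[Gi3]{Gi3} A.~Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Vieweg, 2004.

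\bibitem[Gi4]{Gi4} A.~Givental, \emph{Explicit reconstruction in quantum cohomology and K-theory}, Ann. Fac. Sci. Toulouse Math. \textbf{25} (2016).

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

\bibitem[GJR]{GJR} S.~Guo, F.~Janda and Y.~Ruan, \emph{Structure of higher genus Gromov--Witten invariants of quintic $3$-folds}, arXiv:1812.11908.

\bibitem[KL1]{KL1} Y.-H.~Kiem and J.~Li, \emph{Gromov--Witten invariants of varieties with holomorphic $2$-forms}, arXiv:0707.2986.

\bibitem[KL2]{KL2} Y.-H.~Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[Kim]{Kim} B.~Kim, \emph{Quantum hyperplane section theorem for homogeneous spaces}, Acta Math. \textbf{183} (1999).

\bibitem[LP]{LP} J.~Lee and T.~H.~Parker, \emph{A structure theorem for the Gromov--Witten invariants of K\"ahler surfaces}, J. Differential Geom. \textbf{77} (2007).

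\bibitem[Lee]{Lee} Y.-P.~Lee, \emph{Quantum Lefschetz hyperplane theorem}, Invent. Math. \textbf{145} (2001).

\bibitem[LR]{LR} Z.~Liu and Y.~Ruan, \emph{Castelnuovo bound and higher genus Gromov--Witten invariants of quintic $3$-folds}, arXiv:2210.13411.

\bibitem[Ma1]{Ma1} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem[Ma2]{Ma2} C.~Manolache, \emph{Virtual push-forwards}, Geom. Topol. \textbf{16} (2012); section numbers refer to arXiv:1010.2704.

\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology \textbf{45} (2006).

\bibitem[Mu]{Mu} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971).

\bibitem[MM]{MM} A.~Musta\c t\u a and A.~Musta\c t\u a, \emph{Gromov--Witten invariants for varieties with $\C^*$ action}, preprint, 2015.

\bibitem[Si]{Si} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius manifolds, Vieweg, 2004; arXiv:math/0509076.

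\bibitem[Zi]{Zi} A.~Zinger, \emph{The reduced genus $1$ Gromov--Witten invariants of Calabi--Yau hypersurfaces}, J. Amer. Math. Soc. \textbf{22} (2009).

\end{thebibliography}

\end{document}
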